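\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMMAIN}{Theorem \ref{thm:main}}
\newtheorem*{CORDH}{Corollary \ref{cor:dh}}

\newcommand\F{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\rw{\operatorname{rw}}
\newcommand\pw{\operatorname{pw}}
\newcommand\bw{\operatorname{bw}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}

\title[Linear rank-width in linear time]{Linear rank-width in linear time on distance-hereditary graphs and graphs of bounded split-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

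\begin{abstract}
Adler, Kant\'e, and Kwon computed the linear rank-width of an $n$-vertex distance-hereditary graph in time $\cO(n^2\log n)$. We show that the linear rank-width and an optimal linear layout can be found in time $\cO(n+m)$, where $m$ is the number of edges, and in time $\cO(n)$ if the split decomposition is given. More generally, time $2^{\cO(s\log s)}n+\cO(m)$ suffices whenever the prime bags of the split decomposition have at most $s$ vertices. For these graphs the best previous bound was a polynomial whose degree grows with $s$. As a consequence, the path-width of an $n$-element matroid of branch-width at most $2$ can be computed in time $\cO(n^2)$ from an independent set oracle.

The proof rests on a normal form for linear layouts of one side of a split. It shows that three such layouts always suffice, whatever lies on the other side.
\end{abstract}

\maketitle

\section{Introduction}

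\emph{Linear rank-width} is the path-like version of the rank-width of Oum and Seymour~\cite{OumS06}. It asks for an ordering of the vertices in which every cut between a prefix and the remaining vertices has small rank over the binary field. On bipartite graphs it is equivalent to the path-width of binary matroids~\cite{Oum05}, and so it is NP-hard to compute by a theorem of Kashyap~\cite{Kashyap08}.

Adler and Kant\'e~\cite{AdlerK15} showed that linear rank-width can be computed in linear time on forests. The main theorem of Adler, Kant\'e, and Kwon~\cite{AKK17} gives time $\cO(n^2\log n)$ on \emph{distance-hereditary graphs}, which are the graphs of rank-width at most $1$~\cite{Oum05}. They asked for a polynomial-time algorithm for every fixed bound on the rank-width. Jeong, Kim, and Oum~\cite{JKO17} provided one, with a polynomial whose degree grows with the bound. To our knowledge, the running time in~\cite{AKK17} has not been improved.

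We give a linear-time algorithm, and it applies to a larger class. A graph has \emph{split-width} at most $s$ if every bag of its canonical split decomposition is a complete graph, is a star, or has at most $s$ vertices; see for instance~\cite{CDP17}. Distance-hereditary graphs are those for which only complete graphs and stars occur.

\begin{THMMAIN}
Let $s\ge3$. Given a graph with $n$ vertices, $m$ edges, and split-width at most $s$, one can compute its linear rank-width and an optimal linear layout in time $2^{\cO(s\log s)}n+\cO(m)$. The term $\cO(m)$ can be omitted if the canonical split decomposition is given.
\end{THMMAIN}

\begin{CORDH}
The linear rank-width and an optimal linear layout of a distance-hereditary graph can be found in time $\cO(n+m)$, and in time $\cO(n)$ from its canonical split decomposition.
\end{CORDH}

Bounded split-width implies bounded rank-width, so the algorithm of~\cite{JKO17} applies to the graphs in Theorem~\ref{thm:main}. The theorem lowers its exponent to $1$ for every $s$. The same cannot be done for all graphs of bounded rank-width unless $\mathrm{FPT}=\mathrm{W}[1]$. This follows quickly from a recent hardness theorem for path-width by Jacobsen et al.~\cite{Jacobsen26} and from Kashyap's reduction, as we explain in Proposition~\ref{prop:hard}.

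The algorithm of~\cite{AKK17} is based on a characterization in terms of limbs, which is specific to complete and star bags. We instead encode a linear layout of one side of a split as a word, called its \emph{profile}, and compare profiles directly. Our structural result, Theorem~\ref{thm:normal}, says that every profile is equivalent to a word whose two halves mirror each other. These words are linearly ordered up to ties among at most three of them. Dynamic programming therefore needs only three entries at each node. Moreover, the entries of a node are obtained from those of its largest child by rewriting a short central portion, whose length depends only on the other children. This gives linear time.

Several ideas come from earlier work. The order on words is the one underlying the typical sequences of Bodlaender and Kloks~\cite{BK96} and Lagergren and Arnborg~\cite{LA91}. Profiles are a version, for cuts of rank $1$, of the trajectories of~\cite{JKO17}. Our normal form is modeled on the lexicographically ordered cost sequences that Yannakakis~\cite{Yannakakis85} used for the cutwidth of trees. Bodlaender, Jaffke, and Telle~\cite{BJT19} reduced tables of typical sequences to a single entry for series parallel digraphs. Avoiding work on the largest child is familiar from the linear-time algorithms for the vertex separation of trees~\cite{EST94,Skodinis00}. What we add is that such an order exists for the cut-rank function at an arbitrary split, and that it can be updated locally across an arbitrary bag.

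Section~\ref{sec:prelim} fixes the notation. We define profiles in Section~\ref{sec:profiles}, prove the normal form in Section~\ref{sec:normal}, and study how profiles combine at a bag in Section~\ref{sec:merge}. Section~\ref{sec:algorithm} contains the algorithm. Section~\ref{sec:matroid} applies it to matroids, and Section~\ref{sec:hard} treats the parameter rank-width.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except for one multigraph in Section~\ref{sec:hard}. All linear algebra is over the binary field $\F$. Running times refer to the usual unit-cost random access machine.

\subsection{Linear rank-width}
Let $G$ be a graph with vertex set $V$ and adjacency matrix $A_G$. We write $A_G[X,Y]$ for the submatrix with rows $X$ and columns $Y$. The \emph{cut-rank} $\rho(Y)$ of $Y\subseteq V$ is the rank of $A_G[Y,V\setminus Y]$. It satisfies $\rho(Y\cup Y')\le\rho(Y)+\rho(Y')$.

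A \emph{linear layout} of a set is an ordering of its elements. The \emph{width} of a linear layout of $V$ is the largest cut-rank of a prefix, and the \emph{linear rank-width} $\lrw(G)$ is the smallest width of such a layout. The \emph{rank-width} $\rw(G)$ is defined in the same way from the cuts given by the edges of a subcubic tree with leaf set $V$.

Concatenating optimal layouts of the components gives an optimal layout of $G$. Until the end of Section~\ref{sec:algorithm} we therefore assume that $G$ is connected and has $n\ge3$ vertices.

\subsection{Split decompositions}
A \emph{split} of $G$ is a partition $(X,Y)$ of $V$ with $\abs X,\abs Y\ge2$ and $\rho(X)=1$. A connected graph without a split is \emph{prime}.

We describe split decompositions by graph-labelled trees~\cite{GP12}. A \emph{split decomposition} of $G$ is a tree $T$ with leaf set $V$ in which every inner node has degree at least $3$ and carries a connected graph, its \emph{bag}. The vertices of the bag are the edges of $T$ incident with the node. Two vertices are required to be adjacent in $G$ exactly when every two consecutive edges of the path joining them in $T$ are adjacent in the bag of their common node. A bag that is a complete graph or a star is stored by giving its type and, for a star, its center.

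\begin{theorem}[Cunningham~\cite{Cunningham82}; Dahlhaus~\cite{Dahlhaus00}; see also~\cite{CMR12}]\label{thm:split}
Among the split decompositions of $G$ whose bags are complete graphs, stars, or prime graphs, there is a unique one with the fewest nodes. This \emph{canonical} split decomposition can be computed in time $\cO(n+m)$.
\end{theorem}

\begin{theorem}[Bouchet~\cite{Bouchet88}]\label{thm:bouchet}
The graph $G$ is distance-hereditary if and only if all bags of its canonical split decomposition are complete graphs or stars.
\end{theorem}

For disconnected graphs, the canonical split decomposition and the split-width are understood componentwise.

Suppose that $G$ has split-width at most $s$, where $s\ge3$. A complete or star bag on $p\ge4$ vertices can be replaced in time $\cO(p)$ by a path of $p-2$ bags on three vertices. So in time $\cO(s^2n)$ we can turn the canonical split decomposition into a split decomposition $T$ whose bags have at most $s$ vertices and are given by adjacency matrices. We fix $T$ and root it at an inner node. We identify each node with the set $X$ of leaves descending from it, and call these sets \emph{parts}. The root is $V$, and every other part has cut-rank $1$.

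For a part $X$, let $u_X\in\F^X$ be the characteristic vector of the vertices of $X$ that have a neighbor outside $X$. Thus $u_V=0$. If $X\ne V$, then every column of $A_G[X,V\setminus X]$ equals $0$ or $u_X$, and at least one equals $u_X$.

Let $X$ be an inner node with children $X_1,\dots,X_t$, where $2\le t\le s$. Let $(\mu_{ij})_{0\le i,j\le t}$ be the adjacency matrix of its bag, where the index $i\ge1$ denotes the edge to $X_i$ and the index $0$ denotes the edge to the parent. For $X=V$ we put $\mu_{0j}=\mu_{j0}=0$. Since no bag has an isolated vertex, the definition of a split decomposition gives
\begin{equation}\label{eq:bag}
A_G[X_i,X_j]=\mu_{ij}\,u_{X_i}u_{X_j}^{\mathsf T}\quad(i\ne j),
\qquad
u_X|_{X_i}=\mu_{0i}\,u_{X_i}.
\end{equation}

\section{Profiles of linear layouts}\label{sec:profiles}

\subsection{Letters and words}
A \emph{letter} is a pair $a=(r,S)$ of an integer $r$, its \emph{rank}, and a subspace $S$ of $\F^2$. Its \emph{height} is
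\[h(a):=2r-\dim S.\]
There are three letters of each odd height. There are two letters of each even height $c$, namely
\[L_c:=(c/2,\{0\}),\qquad R_c:=(c/2+1,\F^2).\]
We write $a\preceq a'$ if $a=a'$ or $h(a)<h(a')$. The next lemma is the reason why cuts of rank $1$ are special.

\begin{lemma}\label{lem:order}
We have $(r,S)\preceq(r',S')$ if and only if $r'-r\ge\dim S'-\dim(S\cap S')$. In particular, $(r,S)\preceq(r',S')$ implies $r\le r'$.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be the two heights, and let $\delta:=\dim S+\dim S'-2\dim(S\cap S')$. The inequality is equivalent to $h'-h\ge\delta$. We have $\delta\in\{0,1,2\}$ and $\delta\equiv h'-h\pmod 2$, so it holds whenever $h'>h$. It fails if $h'<h$. If $h'=h$, then it holds exactly when $S=S'$, that is, when the letters are equal.
\end{proof}

A \emph{word} is a finite sequence of letters. Let $\alpha=a_0\cdots a_p$ and $\beta=b_0\cdots b_q$ be nonempty words. A \emph{coupling} of $\alpha$ with $\beta$ is a sequence of pairs $(i,j)$ from $(0,0)$ to $(p,q)$, with steps $(1,0)$, $(0,1)$, or $(1,1)$, such that $a_i\preceq b_j$ for each of its pairs. If a coupling exists, we write $\alpha\preceq\beta$ and say that $\alpha$ is \emph{below} $\beta$ and $\beta$ is \emph{above} $\alpha$. Two words are \emph{equivalent} if each is below the other.

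In other terms, $\alpha\preceq\beta$ if, by repeating letters, the words can be made equally long and comparable letter by letter. Any two such expansions of one word have a common expansion, so $\preceq$ is transitive. It is also preserved by concatenation. If $\alpha\preceq\beta$, then the largest height and the largest rank in $\alpha$ are at most those in $\beta$.

Suppose that $q\ge1$. By cutting a coupling into $q$ pieces, or gluing such pieces together, we see that $\alpha\preceq\beta$ if and only if there are indices $0=i_0\le i_1\le\dots\le i_q=p$ with
\[a_{i_{j-1}}\cdots a_{i_j}\preceq b_{j-1}b_j\qquad(1\le j\le q).\]
We call these indices a \emph{subdivision} witnessing $\alpha\preceq\beta$, and we call $a_{i_{j-1}}\cdots a_{i_j}$ its $j$th \emph{segment}. Note that $a_{i_j}\preceq b_j$ for all $j$.

A word is \emph{increasing} if the subspace of each letter is contained in that of the next. For an even integer $c$, a word is \emph{proper with base $c$} if it is increasing and has the form $L_c\,\omega\,R_c$, where all heights in $\omega$ exceed $c$. Here $\omega$ may be empty.

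\subsection{The profile of a layout}
Let $X$ be a part and let $Y\subseteq X$. Let $W_X(Y)$ be the space of all $(x,\xi)\in\F^X\times\F$ such that both $x$ and $A_G[X,X]x+\xi u_X$ vanish outside $Y$. Put
\[\pi_X(x,\xi):=(u_X^{\mathsf T}x,\xi)\in\F^2,
\qquad
\ell_X(Y):=\bigl(\rho(Y),\,\pi_X(W_X(Y))\bigr).\]
A pair $(x,\xi)$ lies in $W_X(Y)\cap\ker\pi_X$ exactly when $\xi=0$, the vector $x$ vanishes outside $Y$, and $A_G[V\setminus Y,Y]\,x|_Y=0$. Hence
\begin{equation}\label{eq:kernel}
\dim\bigl(W_X(Y)\cap\ker\pi_X\bigr)=\abs Y-\rho(Y).
\end{equation}
The \emph{profile} of a linear layout of $X$ with prefixes $\emptyset=Y_0\subset\dots\subset Y_{\abs X}=X$ is the word $\ell_X(Y_0)\cdots\ell_X(Y_{\abs X})$. For $X=V$, the width of the layout is the largest rank in its profile.

\begin{lemma}\label{lem:proper}
Let $X\ne V$ be a part. Then $\ell_X(\emptyset)=L_0$ and $\ell_X(X)=R_0$, and $\ell_X(Y)$ has positive height for every other $Y\subseteq X$. The profile of every linear layout of $X$ is proper with base $0$.
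\end{lemma}

\begin{proof}
The space $W_X(Y)$ is isomorphic to the null space of the matrix obtained from $A_G[X\setminus Y,Y]$ by appending the column $u_X|_{X\setminus Y}$. This matrix has $\abs Y+1$ columns and rank $\rho(X\setminus Y)$. By~\eqref{eq:kernel}, the subspace of $\ell_X(Y)$ has dimension $1+\rho(Y)-\rho(X\setminus Y)$, and so
\[h(\ell_X(Y))=\rho(Y)+\rho(X\setminus Y)-1.\]
The first assertion follows because $\rho(X)=1$ and $G$ is connected. Profiles are increasing because $W_X(Y)$ grows with $Y$.
\end{proof}

\section{A normal form for profiles}\label{sec:normal}

A word is \emph{normal} if it has the form
\[L_{c_0}L_{c_1}\cdots L_{c_d}\;z\;R_{c_d}\cdots R_{c_1}R_{c_0},\]
where $d\ge0$ and, with the convention $c_{-1}:=+\infty$,
\begin{itemize}
\item $c_0,\dots,c_d$ are even integers, and $c_{j+1}$ lies strictly between $c_j$ and $c_{j-1}$ for $0\le j<d$;
\item $z$ is empty, or is one letter whose height lies strictly between $c_d$ and $c_{d-1}$.
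\end{itemize}
Thus $c_0<c_2<c_4<\dots<c_3<c_1$, and the word is proper with base $c_0$. We call $c_0,\dots,c_d$ its \emph{levels}, $d$ its \emph{depth}, and $z$ its \emph{center}. Its \emph{key} is the sequence $(\kappa_1,\dots,\kappa_{d+1})$ given by
\[
\kappa_j:=\begin{cases}c_j+\frac12&\text{if $j\le d$ is odd,}\\ c_j-\frac12&\text{if $j\le d$ is even,}\end{cases}
\qquad
\kappa_{d+1}:=\begin{cases}h(z)&\text{if $z$ is a letter,}\\ c_d&\text{if $z$ is empty.}\end{cases}
\]
For example, if $h(z)=5$, then $L_0L_8L_2\,z\,R_2R_8R_0$ has key $(8.5,\,1.5,\,5)$.

The last entry of a key is its only integer entry, so no key is a proper prefix of another. We order keys lexicographically. The base and the key determine the word up to the choice of a center of a given height. Hence at most three normal words share a base and a key.

\begin{theorem}\label{thm:normal}\leavevmode
\begin{enumerate}
\item Every proper word is equivalent to a subsequence that is normal and has the same base.
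\item If $\alpha$ and $\beta$ are normal words with the same base, and $\alpha$ has a smaller key than $\beta$, then $\alpha\preceq\beta$.
\end{enumerate}
\end{theorem}

Both parts use the following observation.

\begin{lemma}\label{lem:extreme}
Let $\alpha=L_c\,\omega\,R_c$ and $\beta=L_c\,\omega'R_c$, and let $z$ be a letter. Each of the following conditions implies $\alpha\preceq L_c\,z\,R_c\preceq\beta$.
\begin{enumerate}
\item All heights in $\omega'$ exceed $c$, the letter $z$ occurs in $\omega'$, and $a\preceq z$ for every letter $a$ of $\alpha$.
\item All heights in $\omega$ are less than $c$, the letter $z$ occurs in $\omega$, and $z\preceq b$ for every letter $b$ of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). To couple $\alpha$ with $L_czR_c$, pair the two first letters, then pair every letter of $\alpha$ with $z$, and then pair the two last letters. To couple $L_czR_c$ with $\beta$, fix an occurrence of $z$ in $\omega'$. Pair it with $z$, pair all earlier letters of $\beta$ with $L_c$, and pair all later ones with $R_c$. The proof under (2) is the same, with the order reversed and the roles of $\alpha$ and $\beta$ exchanged.
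\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
(1) We find the levels one at a time. Suppose that, by deleting letters, we have reached an equivalent word
\[L_{c_0}\cdots L_{c_j}\,\omega\,R_{c_j}\cdots R_{c_0}\]
in which $c_0,\dots,c_j$ satisfy the condition on levels, and all heights in $\omega$ lie strictly between $c_j$ and $c_{j-1}$. A proper word has this form with $j=0$. If $\omega$ is empty, we are done. Otherwise let $c$ be the height in $\omega$ that is farthest from $c_j$.

Suppose that only one letter $z$ of height $c$ occurs in $\omega$, possibly several times. By Lemma~\ref{lem:extreme} with $\alpha=\beta=L_{c_j}\omega R_{c_j}$, we may replace $\omega$ by $z$. The resulting word is normal.

Now suppose that two different letters of height $c$ occur. An increasing word contains at most one subspace of dimension $1$, so $c$ is even and the letters are $L_c$ and $R_c$. Every occurrence of $L_c$ precedes every occurrence of $R_c$. Using the last $L_c$ and the first $R_c$, write
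\[\omega=\omega_1\,L_c\,\omega_2\,R_c\,\omega_3.\]
All letters of $\omega_1$ have the subspace $\{0\}$, so they lie between $L_{c_j}$ and $L_c$ in the order $\preceq$. Pairing all of them with one or the other of these two letters shows that $L_{c_j}\omega_1L_c$ is equivalent to $L_{c_j}L_c$. Thus we may delete $\omega_1$, and likewise $\omega_3$. All heights in $\omega_2$ lie strictly between $c$ and $c_j$. We continue with $c_{j+1}:=c$ and the shorter word $\omega_2$.

(2) Suppose that the keys first differ at entry $j+1$, where they have the values $x<y$. Then $\alpha$ and $\beta$ share the levels $c_0,\dots,c_j$. Put $c:=c_j$. Deleting the first $j$ and the last $j$ letters leaves words $\alpha'=L_c\,\omega\,R_c$ and $\beta'=L_c\,\omega'R_c$, and it suffices to show $\alpha'\preceq\beta'$.

\smallskip
\noindent\emph{\textbf{Case 1.} $j$ is even.}
All heights in $\omega$ and $\omega'$ exceed $c$, and the largest heights in $\alpha'$ and $\beta'$ are $\lfloor x\rfloor$ and $\lfloor y\rfloor$. If $\lfloor x\rfloor<\lfloor y\rfloor$, let $z$ be a highest letter of $\beta'$. Otherwise $x$ is an integer and $y=x+\frac12$. Then $\omega'$ contains both $L_x$ and $R_x$, and $\omega$ is a single letter $z$ of height $x$. In both situations Lemma~\ref{lem:extreme}(1) applies.

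\smallskip
\noindent\emph{\textbf{Case 2.} $j$ is odd.}
All heights in $\omega$ and $\omega'$ are less than $c$, and the smallest heights in $\alpha'$ and $\beta'$ are $\lceil x\rceil$ and $\lceil y\rceil$. If $\lceil x\rceil<\lceil y\rceil$, let $z$ be a lowest letter of $\alpha'$. Otherwise $y$ is an integer and $x=y-\frac12$. Then $\omega$ contains both $L_y$ and $R_y$, and $\omega'$ is a single letter $z$ of height $y$. In both situations Lemma~\ref{lem:extreme}(2) applies.
\end{proof}

\section{Merging profiles at a bag}\label{sec:merge}

In this section $X$ is an inner node with children $X_1,\dots,X_t$ and matrix $(\mu_{ij})$. For $y=(y_0,\dots,y_t)\in\F^{t+1}$, put
\[
\varphi_0(y):=\Bigl(\sum_{j=0}^t\mu_{0j}y_j,\;y_0\Bigr),
\qquad
\varphi_i(y):=\Bigl(y_i,\;\sum_{j=0}^t\mu_{ij}y_j\Bigr)\quad(1\le i\le t).
\]
Given letters $a_i=(r_i,S_i)$ for $1\le i\le t$, define
\begin{align*}
N&:=\{y\in\F^{t+1}:\varphi_i(y)\in S_i\text{ for }1\le i\le t\},\\
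\Phi(a_1,\dots,a_t)&:=\Bigl(\sum_{i=1}^t r_i-\dim(N\cap\ker\varphi_0),\;\varphi_0(N)\Bigr).
\end{align*}
This letter can be computed in time $t^{\cO(1)}$ by Gaussian elimination.

\begin{lemma}\label{lem:compose}
For every $Y\subseteq X$, we have
\[\ell_X(Y)=\Phi\bigl(\ell_{X_1}(Y\cap X_1),\dots,\ell_{X_t}(Y\cap X_t)\bigr).\]
\end{lemma}

\begin{proof}
Put $Y_i:=Y\cap X_i$ and $(r_i,S_i):=\ell_{X_i}(Y_i)$. For $(x,\xi)\in\F^X\times\F$, let $x_i:=x|_{X_i}$ and
\[y:=(\xi,\,u_{X_1}^{\mathsf T}x_1,\dots,u_{X_t}^{\mathsf T}x_t),\qquad \xi_i:=\sum_{j=0}^t\mu_{ij}y_j.\]
Then $\pi_{X_i}(x_i,\xi_i)=\varphi_i(y)$. By~\eqref{eq:bag}, we also have $\pi_X(x,\xi)=\varphi_0(y)$, and the restriction of $A_G[X,X]x+\xi u_X$ to $X_i$ equals $A_G[X_i,X_i]x_i+\xi_iu_{X_i}$. Hence $(x,\xi)\in W_X(Y)$ if and only if $(x_i,\xi_i)\in W_{X_i}(Y_i)$ for all $i$.

It follows that the linear map $(x,\xi)\mapsto y$ sends $W_X(Y)$ into $N$. It is onto $N$, because for $y\in N$ we can choose a preimage of $\varphi_i(y)$ in $W_{X_i}(Y_i)$ for each $i$ separately. Therefore $\pi_X(W_X(Y))=\varphi_0(N)$. By~\eqref{eq:kernel} for the children, the kernel of this map on $W_X(Y)$ has dimension $\sum_i(\abs{Y_i}-r_i)$. The preimage of $N\cap\ker\varphi_0$ is $W_X(Y)\cap\ker\pi_X$, so~\eqref{eq:kernel} for $X$ gives
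\[\abs Y-\rho(Y)=\sum_{i=1}^t(\abs{Y_i}-r_i)+\dim(N\cap\ker\varphi_0).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:phi}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item It is monotone with respect to $\preceq$ in each argument.
\item The subspace of $\Phi(a_1,\dots,a_t)$ depends only on $S_1,\dots,S_t$ and grows with them. Adding an integer to some $r_i$ adds the same integer to the rank.
\item $h(\Phi(a_1,\dots,a_t))\le2t+\sum_ih(a_i)$.
\item Let $X\ne V$ and let $c$ be even. Then
\[\Phi(L_c,L_0,\dots,L_0)=L_c,\qquad\Phi(R_c,R_0,\dots,R_0)=R_c.\]
Every other tuple with $h(a_1)\ge c$ and $h(a_2),\dots,h(a_t)\ge0$ is mapped to a letter of height greater than $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace $(r_i,S_i)$ by a letter $(r_i',S_i')\succeq(r_i,S_i)$. Let $N,N'$ be the spaces before and after the change, and let $(r,S),(r',S')$ be the values of $\Phi$. Put $k:=\dim(N\cap\ker\varphi_0)$ and $k':=\dim(N'\cap\ker\varphi_0)$. The space $N\cap N'$ is the kernel of the map $N'\to S_i'/(S_i\cap S_i')$ induced by $\varphi_i$. By Lemma~\ref{lem:order},
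\[\dim N'-\dim(N\cap N')\le\dim S_i'-\dim(S_i\cap S_i')\le r_i'-r_i.\]
Moreover $\dim N'=k'+\dim S'$ and $\dim(N\cap N')\le k+\dim(S\cap S')$. Therefore
\[r'-r=r_i'-r_i-k'+k\ge\dim S'-\dim(S\cap S'),\]
and Lemma~\ref{lem:order} gives $(r,S)\preceq(r',S')$.

Property (2) is immediate from the definition. Property (3) holds because the height of $\Phi(a_1,\dots,a_t)$ is at most $2\sum_ir_i=\sum_i(h(a_i)+\dim S_i)$.

(4) By (2), we may assume $c=0$. For tuples in $\{L_0,R_0\}^t$, apply Lemmas~\ref{lem:compose} and~\ref{lem:proper} to the corresponding unions of children. Any remaining tuple has an entry of positive height, and this entry is above both $L_0$ and $R_0$. Since $t\ge2$, the tuple is entrywise above a nonconstant tuple in $\{L_0,R_0\}^t$, and (1) applies.
\end{proof}

Let $\alpha_1,\dots,\alpha_t$ be nonempty words. Their \emph{grid} consists of all $t$-tuples of positions, one in each word. We label each point by the value of $\Phi$ on the letters at these positions. A \emph{lattice path} goes from the tuple of first positions to the tuple of last positions, advancing one coordinate by one in each step. The word of labels along a lattice path is a \emph{merge} of $\alpha_1,\dots,\alpha_t$.

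By Lemma~\ref{lem:compose}, the profile of a layout of $X$ is a merge of the profiles of its restrictions to $X_1,\dots,X_t$. If $X\ne V$, then by Lemma~\ref{lem:phi}(2) and~(4), every merge of proper words with bases $c,0,\dots,0$ is proper with base $c$.

\begin{lemma}\label{lem:monotone}
Let $\alpha_i\preceq\beta_i$ for $1\le i\le t$, where all words have at least two letters. Then every merge of $\beta_1,\dots,\beta_t$ is above a merge of $\alpha_1,\dots,\alpha_t$.
\end{lemma}

\begin{proof}
Fix subdivisions witnessing $\alpha_i\preceq\beta_i$. In the given lattice path, replace the $j$th step in direction $i$ by the steps that traverse the $j$th segment of $\alpha_i$. During these steps, each other coordinate $i'$ rests at a point of its subdivision, where the letter of $\alpha_{i'}$ is below the current letter of $\beta_{i'}$. By Lemma~\ref{lem:phi}(1), the word read along these steps is below the two-letter word read along the replaced step. Together these words form a subdivision of the new merge, witnessing that it is below the given one.
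\end{proof}

To construct layouts we keep witnesses for the words that we store. Let $\beta$ have $q+1\ge2$ letters. A \emph{realization} of $\beta$ at a part is a linear layout of that part, cut into $q$ consecutive and possibly empty \emph{blocks}, such that the cutting points form a subdivision witnessing that the profile is below $\beta$. Thus there is one block for each step of $\beta$. We use two operations.
\begin{itemize}
\item[(R1)] Given realizations of $\beta_i$ at $X_i$ for all $i$ and a lattice path, list the blocks in the order of the steps of the path. This is a realization of the merge at $X$, by Lemma~\ref{lem:compose} and the proof of Lemma~\ref{lem:monotone}.
\item[(R2)] Given a realization of $\beta$ and a subdivision witnessing $\beta\preceq\gamma$, concatenate the blocks within each segment. This is a realization of $\gamma$, by transitivity.
\end{itemize}

\section{Computing the linear rank-width of graphs of bounded split-width}\label{sec:algorithm}

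\begin{theorem}\label{thm:main}
Let $s\ge3$. Given a graph with $n$ vertices, $m$ edges, and split-width at most $s$, one can compute its linear rank-width and an optimal linear layout in time $2^{\cO(s\log s)}n+\cO(m)$. The term $\cO(m)$ can be omitted if the canonical split decomposition is given.
\end{theorem}

By Theorem~\ref{thm:bouchet}, the case $s=3$ gives the following.

\begin{corollary}\label{cor:dh}
The linear rank-width and an optimal linear layout of a distance-hereditary graph can be found in time $\cO(n+m)$, and in time $\cO(n)$ from its canonical split decomposition.
\end{corollary}

\medskip
\noindent\textbf{Tables.}
Let $\cM$ be a nonempty set of proper words with base $c$. A set $\cF$ of normal words with base $c$ \emph{represents} $\cM$ if
\begin{itemize}
\item all words of $\cF$ have the same key,
\item every word of $\cM$ is above a word of $\cF$, and
\item every word of $\cF$ is above a word of $\cM$.
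\end{itemize}
Then $1\le\abs\cF\le3$. All words of $\cF$ have the same largest height, which we denote by $H(\cF)$. It is at most the largest height of any single word of $\cM$.

A \emph{table} for a part $X\ne V$ is a set representing the profiles of all linear layouts of $X$, together with a realization at $X$ of each of its words. For a leaf, the word $L_0R_0$ with its single block is a table.

\begin{lemma}\label{lem:height}
Let $\cF$ be a table for $X$. Then $H(\cF)\le2+2s\log_2\abs X$, and every word of $\cF$ has at most $H(\cF)+3$ letters.
\end{lemma}

\begin{proof}
For the first claim, it suffices to find a layout of $X$ whose prefixes have cut-rank at most $1+s\log_2\abs X$. This is trivial for a leaf. Otherwise order the children so that $\abs{X_1}\ge\dots\ge\abs{X_t}$, and concatenate the layouts given by induction. A prefix ending in $X_i$ has cut-rank at most $(i-1)+1+s\log_2(\abs X/i)$, and $i-1\le s\log_2i$ for $1\le i\le s$.

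The levels $c_1,\dots,c_d$ of a word of $\cF$ are distinct positive even integers. So $2d\le H(\cF)$, which gives the second claim.
\end{proof}

\medskip
\noindent\textbf{Finding the best merges.}
The number of merges can be exponential in the lengths of the words. Theorem~\ref{thm:normal} allows us to search through keys instead.

\begin{lemma}\label{lem:search}
Let $X\ne V$ be an inner node with $t$ children. For $1\le i\le t$, let $\cA_i$ be a nonempty set of at most three proper words with at most $p$ letters each. Suppose that the words of $\cA_1$ have base $c$ and all others have base $0$. Let $\cM$ be the set of merges of tuples in $\cA_1\times\dots\times\cA_t$.

In time $p^{\cO(t)}$ one can compute a set $\cG$ representing $\cM$. For each $\gamma\in\cG$, one also obtains a merge $\omega\preceq\gamma$ in $\cM$, with its tuple, its lattice path, and a witnessing subdivision.
\end{lemma}

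\begin{proof}
The grids of all tuples have at most $P:=(3p)^t$ points in total, and we compute their labels. A \emph{candidate} is a normal word with base $c$ all of whose heights occur among the labels. Its levels are distinct, so it has at most $2P+1$ letters. A candidate is \emph{feasible} if it is above a word of $\cM$, and a key is \emph{feasible} if it is the key of a feasible candidate.

By Theorem~\ref{thm:normal}(1), every word of $\cM$ is equivalent to a candidate, which is then feasible. Let $\kappa$ be the least feasible key, and let $\cG$ be the set of feasible candidates with key $\kappa$. By Theorem~\ref{thm:normal}(2), every candidate with a larger key is above all words of $\cG$. Hence $\cG$ represents $\cM$. It also follows that the key of a candidate is feasible if and only if it is at least $\kappa$.

We can test a candidate $\gamma=g_0\cdots g_q$ in time $P^{\cO(1)}$. For each grid, form the digraph on the pairs $(v,j)$ such that the label of the grid point $v$ is below $g_j$. An arc advances $v$ by one step, or $j$ by one, or both. A directed path from the first grid point with $j=0$ to the last grid point with $j=q$ is precisely a lattice path together with a coupling of its merge with $\gamma$. So a graph search decides feasibility and finds the required witnesses. To test a key, we test the at most three candidates having that key.

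It remains to find $\kappa$. Suppose that its first $j\ge0$ entries are known and none of them is an integer. There are $\cO(P)$ values $x$ that can follow these entries in the key of a candidate, and they can be listed from the definition of a normal word. For each $x$, let $\kappa^x$ be the largest key of a candidate that begins with the known entries followed by $x$. We obtain it by appending the largest permitted entry until the sequence ends in an integer. This never gets stuck, because the empty center is always permitted. Now $\kappa^x\ge\kappa$ if and only if $x\ge\kappa_{j+1}$. Thus $\kappa_{j+1}$ is the least $x$ for which $\kappa^x$ is feasible. Altogether $\cO(P^2)$ tests determine $\kappa$ and $\cG$.
\end{proof}

\medskip
\noindent\textbf{Updating a table near its center.}
Applying Lemma~\ref{lem:search} to the full tables at every node would take time $n(s\log n)^{\cO(s)}$. To reach linear time, we avoid reading most of the table of the largest child.

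A nonempty block is stored either as a single vertex or as a pair of pointers to two nonempty blocks. Hence two blocks can be concatenated in constant time, and a block can be listed in time linear in its length. A normal word of depth $d$ and its realization are stored as a linked list that runs from the center outwards. The head holds the center, the one or two blocks between $L_{c_d}$ and $R_{c_d}$, and a pointer to record $d$. Record $j$ holds $j$ and $c_j$. If $j\ge1$, it also holds the $j$th block from each end and a pointer to record $j-1$. Blocks and records are never modified, so different words may share them.

\begin{proposition}\label{prop:update}
Let $X\ne V$ be an inner node with children $X_1,\dots,X_t$, where $\abs{X_1}\ge\dots\ge\abs{X_t}$. From tables $\cF_1,\dots,\cF_t$ for the children, one can compute a table for $X$ in time $(s\log_2(2\abs{X_2}))^{\cO(s)}$.
\end{proposition}

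\begin{proof}
Put
\[w:=2t+\sum_{i=2}^tH(\cF_i).\]
By Lemma~\ref{lem:height}, we have $w=\cO(s^2\log_2(2\abs{X_2}))$, and the words of $\cF_2,\dots,\cF_t$ have at most $w$ letters. The words of $\cF_1$ have common levels $0=c_0,c_1,\dots,c_d$. Let $e$ be the least even integer with $e\ge0$ and $d-e\le w+2$. If $e\ge2$, then $d-e>w$.

For even $j$ with $0\le j\le e$, let $\cF_1^j$ be obtained by deleting the first $j$ and the last $j$ letters from each word of $\cF_1$. Let $\cM_j$ be the set of merges of tuples in $\cF_1^j\times\cF_2\times\dots\times\cF_t$. The words of $\cF_1^j$ and of $\cM_j$ are proper with base $c_j$. For a word $\omega$, write
\[[\omega]_j:=L_{c_j}\cdots L_{c_{e-1}}\;\omega\;R_{c_{e-1}}\cdots R_{c_j},\]
so that $[\omega]_e=\omega$. If $\omega\in\cM_e$, then $[\omega]_j\in\cM_j$. To see this, add $e-j$ steps in direction $1$ at each end of the lattice path and use Lemma~\ref{lem:phi}(4).

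\smallskip
\noindent\emph{\textbf{Claim 1.} If $e\ge2$, then some $\omega^*\in\cM_e$ has all its heights less than $c_{e-1}$.}

Take any tuple. Advance the first coordinate to $L_{c_d}$, then advance all other coordinates to their ends, and then finish the first coordinate. Let $d'$ be the largest odd integer with $d'\le d$. Both $L_{c_d}$ and the center have height at most $c_{d'}$. So while the first coordinate is at one of these letters, the label has height at most $c_{d'}+w$, by Lemma~\ref{lem:phi}(3). The even integers $c_{e-1},c_{e+1},\dots,c_{d'}$ decrease strictly, and hence
\[c_{e-1}-c_{d'}\ge d'-e+1\ge d-e>w.\]
By Lemma~\ref{lem:phi}(4), every other label on the path is $L_{c_k}$ or $R_{c_k}$ with $e\le k\le d$, and $c_k<c_{e-1}$. This proves Claim~1.

\smallskip
\noindent\emph{\textbf{Claim 2.} For every even $j\le e$ and every $\omega\in\cM_j$, there is $\omega'\in\cM_e$ with $[\omega']_j\preceq\omega$.}

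We use downward induction on $j$. The case $j=e$ is trivial, so let $j\le e-2$. All heights in $[\omega^*]_j$ are at most $c_{j+1}$. If $\omega$ has a letter of greater height, then $[\omega^*]_j\preceq\omega$ by Lemma~\ref{lem:extreme}(1).

Otherwise consider the lattice path of $\omega$, and apply Lemma~\ref{lem:phi}(4) with $c=c_{j+1}$. Whenever the first coordinate is at $L_{c_{j+1}}$, all others must be at $L_0$, which is their first position. Whenever it is at $R_{c_{j+1}}$, all others must be at their last position. Hence the first two and the last two steps are in direction $1$, and
\[\omega=L_{c_j}L_{c_{j+1}}\,\omega''\,R_{c_{j+1}}R_{c_j}\quad\text{with }\omega''\in\cM_{j+2}.\]
The induction hypothesis for $\omega''$ proves Claim~2.

\smallskip
The words of $\cF_1^e$ have at most $2w+7$ letters, and we can read them from their lists in time $\cO(w)$. By Lemma~\ref{lem:search}, we compute a set $\cG$ representing $\cM_e$ in time $w^{\cO(t)}$. We show that
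\[\cF:=\{[\gamma]_0:\gamma\in\cG\}\]
gives a table for $X$. If $e\ge2$, then $H(\cG)<c_{e-1}$ by Claim~1. So in all cases the words of $\cF$ are normal, with base $0$ and a common key.

The profile of any layout of $X$ is a merge of profiles of layouts of the children. By Lemma~\ref{lem:monotone} it is above a word of $\cM_0$. By Claim~2 it is therefore above $[\omega']_0$ for some $\omega'\in\cM_e$, and hence above a word of $\cF$.

Conversely, let $\gamma\in\cG$, and let $\omega\preceq\gamma$ be the merge supplied by Lemma~\ref{lem:search}. Let $\alpha\in\cF_1$ be the word whose shortened copy is used in $\omega$. Operation (R1) realizes $[\omega]_0\in\cM_0$. Extend the subdivision witnessing $\omega\preceq\gamma$ by $e$ one-step segments at each end. Then (R2) gives a realization of $[\gamma]_0$. In particular, $[\gamma]_0$ is above the profile of a layout of $X$.

The first $e$ and the last $e$ blocks of this realization are those of $\alpha$. We therefore reuse the records $0,\dots,e$ of $\alpha$ through a single pointer. Only the remaining records and the head have to be built, and this takes time $w^{\cO(t)}$.
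\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain the rooted tree $T$ from Theorem~\ref{thm:split} as in Section~\ref{sec:prelim}. This is the only step that reads the edges of $G$. We compute the sizes of all parts, sort the children of each node by size, and use Proposition~\ref{prop:update} to compute a table for every part other than $V$, from the leaves upwards.

At the root, consider the at most $3^s$ grids formed from the tables of its children. Among all their lattice paths, we find one that minimizes the largest rank of a label. This is a bottleneck path problem in acyclic digraphs. Let $k$ be the minimum. We output $k$ and the layout of $V$ obtained from this path by (R1).

\medskip
\noindent\textbf{Correctness.}
The profile of the output layout is below the chosen merge, so its width is at most $k$. On the other hand, the profile of an optimal layout is a merge of profiles of layouts of the children. By Lemma~\ref{lem:monotone} it is above a merge of words from their tables. Hence $k\le\lrw(G)$, and the output is optimal.

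\medskip
\noindent\textbf{Running time.}
Fix $j\ge0$ with $2^j\le n$. The parts of size at least $2^j$ form a rooted subtree of $T$. Its leaves are disjoint sets, so there are at most $n/2^j$ of them. Hence at most $n/2^j$ nodes have two children of size at least $2^j$. Group the inner nodes according to the integer $j$ with $2^j\le\abs{X_2}<2^{j+1}$. By Proposition~\ref{prop:update}, there is an absolute constant $C$ such that all tables are computed in time at most
\[\sum_{j\ge0}\frac n{2^j}\,\bigl(s(j+2)\bigr)^{Cs}=2^{\cO(s\log s)}n.\]
Here we use $\sum_{j\ge0}(j+2)^q2^{-j}\le q^{\cO(q)}$ for $q\ge2$.

By Lemma~\ref{lem:height}, the computation at the root takes time $(s\log_2n)^{\cO(s)}$. This is at most $2^{\cO(s\log s)}n$, because $(\log_2n)^q\le q^{\cO(q)}n$. Finally, listing the blocks of the output layout takes time $\cO(n)$.
\end{proof}

\section{Path-width of matroids}\label{sec:matroid}

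We follow the conventions of~\cite{AKK17}. The connectivity function of a matroid $M$ with ground set $E$ and rank function $r_M$ is
\[\lambda_M(Y):=r_M(Y)+r_M(E\setminus Y)-r_M(E)+1.\]
The \emph{path-width} $\pw(M)$ and the \emph{branch-width} $\bw(M)$ are defined from $\lambda_M$ as linear rank-width and rank-width are defined from $\rho$. The \emph{fundamental graph} of $M$ with respect to a base $B$ is the bipartite graph on $E$ in which $x\in B$ and $y\notin B$ are adjacent when $(B\setminus\{x\})\cup\{y\}$ is a base.

\begin{proposition}[Oum~\cite{Oum05}]\label{prop:oum}
If $G$ is a fundamental graph of a binary matroid $M$ with at least two elements, then the cut-rank function of $G$ is $\lambda_M-1$. In particular, $\lrw(G)=\pw(M)-1$ and $\rw(G)=\bw(M)-1$.
\end{proposition}

The reduction used in~\cite{AKK17} now gives the following. Its first part improves the bound $\cO(n^2\log n)$ obtained there.

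\begin{corollary}\label{cor:matroid}
Let $M$ be an $n$-element matroid given by an independent set oracle. Its path-width and an optimal linear layout can be computed
\begin{enumerate}
\item in time $\cO(n^2)$ if $M$ has branch-width at most $2$;
\item in time $\cO(n^2)+2^{\cO(s\log s)}n$ if $M$ is binary and its $3$-connected minors have at most $s$ elements, where $s\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
We find a base greedily and build the fundamental graph $G$ in time $\cO(n^2)$. Matroids of branch-width at most $2$ are binary; see~\cite[Section~7]{AKK17}. So in both cases an optimal layout of $G$ is an optimal layout of $M$, by Proposition~\ref{prop:oum}.

In case (1), the graph $G$ has rank-width at most $1$, and Corollary~\ref{cor:dh} applies. In case (2), every bag of a split decomposition is isomorphic to an induced subgraph of $G$, and hence is a fundamental graph of a minor of $M$. If the bag is prime, then this minor is $3$-connected by Proposition~\ref{prop:oum}. Thus $G$ has split-width at most $s$, and Theorem~\ref{thm:main} applies.
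\end{proof}

\section{Hardness for the parameter rank-width}\label{sec:hard}

We combine two known results to show that split-width cannot be replaced by rank-width in Theorem~\ref{thm:main}, unless $\mathrm{FPT}=\mathrm{W}[1]$. We write $\pw(J)$ for the path-width of a graph $J$.

\begin{theorem}[Jacobsen et al.~{\cite[Theorem~22]{Jacobsen26}}]\label{thm:jacobsen}
Computing the path-width of a graph is $\mathrm{W}[1]$-hard when parameterized by its tree-width.
\end{theorem}

\begin{theorem}[Kashyap~\cite{Kashyap08}]\label{thm:kashyap}
Let $J^+$ be obtained from a graph $J$ by adding a vertex adjacent to all others and then doubling every edge. With the above normalization of $\lambda_M$, the cycle matroid of $J^+$ has path-width $\pw(J)+2$.
\end{theorem}

\begin{proposition}\label{prop:hard}
Computing the linear rank-width of a bipartite graph is $\mathrm{W}[1]$-hard when parameterized by its rank-width.
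\end{proposition}

\begin{proof}
Let $J$ have tree-width $k$, let $M$ be the cycle matroid of $J^+$, and let $G$ be a fundamental graph of $M$. We can construct $G$ in polynomial time. By Theorem~\ref{thm:kashyap} and Proposition~\ref{prop:oum}, we have $\lrw(G)=\pw(J)+1$.

The multigraph $J^+$ has tree-width at most $k+1$, and hence branch-width at most $k+2$~\cite{RS91}. Since $J^+$ is connected, for every nonempty proper set $Y$ of its edges, $\lambda_M(Y)$ is at most the number of vertices incident both with $Y$ and with its complement. Therefore $\bw(M)\le k+2$ and $\rw(G)\le k+1$. The result follows from Theorem~\ref{thm:jacobsen}.
\end{proof}

\section{Concluding remarks}

For every fixed split-width, and in particular for distance-hereditary graphs, the running time in Theorem~\ref{thm:main} is linear in the size of the input. The argument uses cuts of rank $1$ through Lemma~\ref{lem:order}. For a cut of rank $2$, the subspaces lie in $\F^4$, and letters of different heights need not satisfy the inequality of that lemma in either direction. We leave two questions open.
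\begin{itemize}
\item Can the linear rank-width of graphs of rank-width $2$ be computed in near-linear time?
\item Can the factor $2^{\cO(s\log s)}$ in Theorem~\ref{thm:main} be replaced by $2^{\cO(s)}$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AdlerK15}
I.~Adler and M.~M. Kant\'e.
\newblock Linear rank-width and linear clique-width of trees.
\newblock {\em Theoret. Comput. Sci.}, 589:87--98, 2015.

\bibitem{AKK17}
I.~Adler, M.~M. Kant\'e, and O.~Kwon.
\newblock Linear rank-width of distance-hereditary graphs I. A polynomial-time algorithm.
\newblock {\em Algorithmica}, 78(1):342--377, 2017. arXiv:1403.1081.

\bibitem{BJT19}
H.~L. Bodlaender, L.~Jaffke, and J.~A. Telle.
\newblock Typical sequences revisited --- computing width parameters of graphs.
\newblock arXiv:1905.03643, 2019.

\bibitem{BK96}
H.~L. Bodlaender and T.~Kloks.
\newblock Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
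\newblock {\em J. Algorithms}, 21(2):358--402, 1996.

\bibitem{Bouchet88}
A.~Bouchet.
\newblock Transforming trees by successive local complementations.
\newblock {\em J. Graph Theory}, 12(2):195--207, 1988.

\bibitem{CMR12}
P.~Charbit, F.~de~Montgolfier, and M.~Raffinot.
\newblock Linear time split decomposition revisited.
\newblock {\em SIAM J. Discrete Math.}, 26(2):499--514, 2012.

\bibitem{CDP17}
D.~Coudert, G.~Ducoffe, and A.~Popa.
\newblock Fully polynomial FPT algorithms for some classes of bounded clique-width graphs.
\newblock arXiv:1707.05016, 2017.

\bibitem{Cunningham82}
W.~H. Cunningham.
\newblock Decomposition of directed graphs.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 3(2):214--228, 1982.

\bibitem{Dahlhaus00}
E.~Dahlhaus.
\newblock Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition.
\newblock {\em J. Algorithms}, 36(2):205--240, 2000.

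\bibitem{EST94}
J.~A. Ellis, I.~H. Sudborough, and J.~S. Turner.
\newblock The vertex separation and search number of a graph.
\newblock {\em Inf. Comput.}, 113(1):50--79, 1994.

\bibitem{GP12}
E.~Gioan and C.~Paul.
\newblock Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs.
\newblock {\em Discrete Appl. Math.}, 160(6):708--733, 2012.

\bibitem{Jacobsen26}
K.~Jacobsen et al.
\newblock Parameterized complexity of cutwidth and imbalance.
\newblock arXiv:2612.15461, 2026.

\bibitem{JKO17}
J.~Jeong, E.~J. Kim, and S.~Oum.
\newblock The ``art of trellis decoding'' is fixed-parameter tractable.
\newblock {\em IEEE Trans. Inform. Theory}, 63(11):7178--7205, 2017. arXiv:1507.02184.

\bibitem{Kashyap08}
N.~Kashyap.
\newblock Matroid pathwidth and code trellis complexity.
\newblock {\em SIAM J. Discrete Math.}, 22(1):256--272, 2008.

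\bibitem{LA91}
J.~Lagergren and S.~Arnborg.
\newblock Finding minimal forbidden minors using a finite congruence.
\newblock In {\em ICALP 1991}, volume 510 of {\em Lecture Notes in Computer Science}, pages 532--543. Springer, 1991.

\bibitem{Oum05}
S.~Oum.
\newblock Rank-width and vertex-minors.
\newblock {\em J. Combin. Theory Ser. B}, 95(1):79--100, 2005.

\bibitem{OumS06}
S.~Oum and P.~D. Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{RS91}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. X. Obstructions to tree-decomposition.
\newblock {\em J. Combin. Theory Ser. B}, 52(2):153--190, 1991.

\bibitem{Skodinis00}
K.~Skodinis.
\newblock Computing optimal linear layouts of trees in linear time.
\newblock In {\em ESA 2000}, volume 1879 of {\em Lecture Notes in Computer Science}, pages 403--414. Springer, 2000.

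\bibitem{Yannakakis85}
M.~Yannakakis.
\newblock A polynomial algorithm for the min-cut linear arrangement of trees.
\newblock {\em J. ACM}, 32(4):950--988, 1985.

\end{thebibliography}

\end{document}
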